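\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal{A}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\av}[1]{\langle #1\rangle_t}

\begin{document}

\title{How large must a hole be to suppress (weak) chaos in an intermittent dynamical system?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a strongly chaotic system with a hole, the orbits that have not escaped keep separating exponentially. In the intermittent Pomeau-Manneville map they do not. Brevitt and Klages observed, and others have since proved, that a fixed hole leaves the survivors with a bounded mean Lyapunov stretching. We determine how much of a hole this takes. Our hole may jump arbitrarily at every time step, as long as it keeps away from the neutral fixed point and from one of its preimages, and its length $\eps_n$ may decrease at any rate. We prove that the stretching of the survivors is bounded if and only if their entropy is bounded, and that this is equivalent to an explicit condition on $\eps_n$. In the weakly chaotic regime, where the closed map has stretching of order $n^\gamma$, the condition is $\sum_n n^{-1-\gamma}\eps_n^{-2}<\infty$. Beyond this threshold we find sharp growth rates. We also prove that the survival probability is asymptotic to $t^{-\gamma}\exp(\text{entropy}-\text{stretching})$ times an explicit constant that does not depend on the hole. Hence a generalised escape formula does exist for this map, and it determines the amplitude of the algebraic decay.
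\end{abstract}

\noindent{\it Keywords\/}: weak chaos, intermittency, moving holes, escape rate formalism, fractal repeller

\section{Introduction}

A hole in phase space turns a dynamical system into a model of leakage, absorption or reaction \cite{APT}. For uniformly hyperbolic dynamics the resulting picture is classical. The survival probability $P_t$ decays exponentially, the survivors accumulate on a fractal repeller, and in one dimension
\begin{equation}\label{classical}
P_t=e^{(h_{\rm KS}-\lambda)t+o(t)},
\end{equation}
where $\lambda$ and $h_{\rm KS}$ are the Lyapunov exponent and the entropy on the repeller \cite{KG}. This relation underlies the escape rate approach to transport \cite{GN}.

Intermittent maps \cite{PM} behave differently. Orbits stick to a neutral fixed point, so that the cumulative stretching and the entropy of the closed map may grow sublinearly in time \cite{GW,KB}. When a hole is opened, escape is algebraic and the surviving mass concentrates at the fixed point \cite{DF,DT}. Brevitt and Klages \cite{BK} found, by simulations and a stochastic model, that the mean stretching of the survivors stays bounded. They obtained a numerical logarithmic upper bound for the entropy, conjectured the form of the measure on the repeller, and concluded that \eqref{classical} has no counterpart for this map.

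The boundedness of the stretching has since been proved. Duvall \cite{Du} established boundedness and convergence under regularity conditions on the induced open system, along with survival asymptotics and the law of the number of returns. Under a further hypothesis he showed that the entropy \emph{rate} vanishes. Wang and Su \cite{WS}, building on \cite{BS}, proved boundedness for every hole with non-empty interior away from the fixed point, in the regime with a finite invariant measure. Both papers treat more general observables and initial densities than we do. In both, the hole is fixed. Time-dependent holes have been studied for uniformly expanding maps \cite{LGDL,GO}.

Two questions thus remain. Since every fixed hole suppresses the stretching, where does the suppression stop? And is there really no relation between stretching, entropy and escape? This paper answers both. In Sec.~2 we set up the closed map. In Sec.~3 we let the hole move and shrink, and give a necessary and sufficient condition for suppression, with two-sided bounds on the stretching. In Sec.~4 we prove the same criterion for the entropy, derive the counterpart of \eqref{classical}, and identify the measure on the repeller. To our knowledge the bounded entropy and the escape formula are new even for the fixed hole of \cite{BK}. Sec.~5 gives the phase diagram for holes shrinking as a power of time, and Sec.~6 concludes. The technical estimates are proved in the supplementary material at the end of the paper.

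\section{Background}

\subsection{Pomeau-Manneville map}

Let $z>1$, $d\ge1$ and $0<c_1<\dots<c_{d+1}=1$. We consider maps $M$ of $[0,1)$ with
\begin{equation}
M(x)=x+ax^z\quad(0\le x<c_1),\qquad a=(1-c_1)c_1^{-z}.
\end{equation}
For $1\le j\le d$, the branch on $[c_j,c_{j+1})$ extends to an increasing $C^2$ diffeomorphism onto $[0,1]$, with $M'\ge1/\rho>1$. The initial condition $x_0$ is drawn from Lebesgue measure $\Prb$, and $x_n=M^n(x_0)$. The \emph{Lyapunov stretching} is
\[
\Lambda_n=\sum_{k=0}^{n-1}\ln M'(x_k).
\]
We write
\[
\gamma=\frac1{z-1},\qquad \gamma_*=\min(\gamma,1),\qquad f(l)=(l+1)^{-\gamma},\qquad g(t)=\sum_{l=0}^t f(l).
\]
In the closed map the mean stretching has order $t/g(t)$ \cite{GW}. This is $t^\gamma$ for $z>2$, $t/\ln t$ for $z=2$, and $t$ for $z<2$. Below, $c$ and $C$ are positive constants independent of times and words, and $\asymp$ means that a ratio lies between two such constants.

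\subsection{Gaspard-Wang theory}

Following Gaspard and Wang \cite{GW}, we cut orbits into laminar phases, but we do not linearise the map. Label the branches $0,\dots,d$ and let $\phi_j$ be their inverses. For a string $u=j_1\cdots j_n$, put $\phi_u=\phi_{j_1}\circ\dots\circ\phi_{j_n}$ and $|u|=n$. An \emph{excursion} is a string $0^lj$ with $l\ge0$ and $j\ge1$. A \emph{word} $w$ is a concatenation of $N(w)\ge0$ excursions. We set
\[
[w]=\phi_w([0,1)),\qquad p_w=\phi_w(0),\qquad \pi(w)=\phi_w'(0),\qquad \lambda(w)=-\ln\pi(w).
\]
The points $p_w$ are the distinct preimages of $0$, and $\lambda(w)$ is the total stretching along the orbit of $p_w$. Finally, let $\xi_l=\phi_0^l(1)$. Estimates of the following kind are standard \cite{Th}, and we include a proof in Sec.~S1.

\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] For fixed $y\in(0,1]$, $\phi_0^l(y)\sim\xi_l\sim(\gamma/(al))^\gamma$ as $l\to\infty$.
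\item[(ii)] For excursions, $\phi_e'\asymp|e|^{-1-\gamma}$ and $\phi_e'\le\rho$. There is $D$ such that $\ln\phi_w'$ has Lipschitz constant at most $\ln D$ for all words $w$. Also $\pi(w)\le C(1+|w|)^{-1-\gamma}$.
\item[(iii)] The functions $\zeta\mapsto\Lambda_l(\xi_l\zeta)$ are bounded in $L^2(0,1)$. They converge pointwise to $-(1+\gamma)\ln(1-\zeta^{1/\gamma})$, whose integral is
\[
\kappa_\gamma=(1+\gamma)\sum_{k\ge1}\frac{\gamma}{k(k+\gamma)}.
\]
\end{enumerate}
\end{lemma}

Almost every itinerary is a sequence of excursions $e_1,e_2,\dots$. Put $\tau_i=|e_i|$ and $T_m=\tau_1+\dots+\tau_m$. By (ii), $\pi(ww')\asymp\pi(w)\pi(w')$ and $\pi(w)\asymp\Prb([w])$. Moreover, given $e_1,\dots,e_m$, the point $x_{T_m}$ has a density between $1/D$ and $D$. We use these facts throughout. Since $\Prb(\tau_1>l)=\xi_l$, they give
\begin{equation}\label{trunc}
(l+1)\Prb(T_m>l)\le\Exp\min(T_m,l+1)\le Cm\,g(l).
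\end{equation}

The first $t$ symbols of an orbit have the form $w_t0^{t-|w_t|}$ for a unique word $w_t$. Let $N_t=N(w_t)$, so that $\Lambda_t\ge N_t\ln(1/\rho)$. The set on which $w_t=w$ is $Z_t(w)=\phi_w([0,\xi_{t-|w|}))$. For $x=\phi_w(y)\in Z_t(w)$ we have
\begin{equation}\label{split}
\Lambda_t(x)=\lambda(w)+\Lambda_{t-|w|}(y)+O(y).
\end{equation}
Hence, by Lemma~\ref{basic},
\begin{equation}\label{cyl}
\Prb(Z_t(w))\asymp\pi(w)f(t-|w|),\qquad
\int_{Z_t(w)}|\Lambda_t-\lambda(w)|\,dx\le C\pi(w)f(t-|w|).
\end{equation}

\section{Main results}

\subsection{Open Pomeau-Manneville map with moving holes}

Let $E_n$ be the escape region at time $n$. Define
\[
S_t=\{x_0:\ x_k\notin E_k\text{ for }0\le k\le t\},\qquad P_t=\Prb(S_t),\qquad \av{\,\cdot\,}=\Exp[\,\cdot\mid S_t].
\]
Fix $\delta\in(0,c_1]$ and a positive non-increasing sequence $(\eps_n)$. We use three conditions.
\begin{itemize}
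\item[(H)] Each $E_n$ is a measurable subset of $[\delta,1)$ and contains an interval of length $\eps_n$.
\item[(G)] Each $E_n$ is a single interval of length $\eps_n$, and for some $j_*\ge1$ no $E_n$ meets $[c_{j_*},c_{j_*}+\delta)$.
\item[(P)] $\eps_n\ge cn^{-\theta}$ for all $n\ge1$ and some $0\le\theta<\gamma_*$.
\end{itemize}
Condition (G) keeps a gateway to the fixed point open, and is needed only for lower bounds. We make no Markov assumption on the holes and impose no relation between their successive positions. The open map of \cite{BK} is the case $d=2$, $E_n\equiv(c_1,c_2)$, which satisfies all three conditions.

The stretching turns out to be governed by
\begin{equation}\label{R}
R_t=\sum_{k=1}^t\frac{1}{k^{1+\gamma}\eps_k^2}+\frac{g(t)}{t\,\eps_t^2}.
\end{equation}

\begin{theorem}\label{main}
Let $z>1$ and assume (H).
\begin{enumerate}
\item[(a)] Under (P), $P_t\asymp t^{-\gamma}$ and $\av{\Lambda_t}\le CR_t$.
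\item[(b)] Under (P) and (G), $1+\av{\Lambda_t}\ge cR_{\lfloor t/2\rfloor}$ for $t\ge2$.
\item[(c)] Under (G), with no assumption on the rate at which $\eps_n$ decreases,
\[
\sup_{n\le t<\infty}\av{\Lambda_n}<\infty\quad\Longleftrightarrow\quad\sup_tR_t<\infty .
\]
\end{enumerate}
\end{theorem}

For $\gamma<1$, monotonicity bounds the last term of \eqref{R} by a constant times the tail of the series. The criterion is then simply $\sum_kk^{-1-\gamma}\eps_k^{-2}<\infty$.

The square has a simple interpretation. An orbit waits near the fixed point until time $k$ with probability about $k^{-1-\gamma}$. It can then make about $1/\eps_k$ excursions before it escapes. Each of them is a new chance to become trapped until time $t$, which gives one factor $1/\eps_k$. The stretching collected on the way gives the other. The last term of \eqref{R} comes from $k$ comparable to $t$.

\subsection{Open Gaspard-Wang theory}

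Call a word $w$ \emph{$s$-admissible} if some $x_0\in[w]$ has $x_k\notin E_{s+k}$ for $0\le k<|w|$. If $ww'$ is $s$-admissible, then $w$ is $s$-admissible and $w'$ is $(s+|w|)$-admissible. This hereditary property replaces the renewal equation, which is not available for moving holes.

Let $\A$ be the set of $0$-admissible words, and let $\A_t=\{w\in\A:t/2<|w|\le t\}$. On $S_t$ we have $w_t\in\A$. The next two propositions are proved in Secs.~S2 and S3.

\begin{proposition}\label{upper}
Under (H) and (P), $\sum_{w\in\A}\pi(w)<\infty$, and for $t\ge1$,
\begin{align}
\sum_{w\in\A_t}\pi(w)f(t-|w|)&\le Ct^{-1-\gamma}g(t)\,\eps_t^{-1},\label{u1}\\
\sum_{w\in\A_t}\pi(w)\lambda(w)&\le Ct^{-\gamma}\,(\eps_t^{-2}+\ln^2t),\label{u2}\\
\sum_{w\in\A_t}\pi(w)\lambda(w)f(t-|w|)&\le Ct^{-1-\gamma}g(t)\,(\eps_t^{-2}+\ln^2t).\label{u3}
\end{align}
\end{proposition}

\begin{proposition}\label{lower}
Under (H) and (G), there are constants $K$ and $\mu_0$ with the following properties.
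\begin{enumerate}
\item[(i)] If $K<s<t$ and $\mu:=\min\{1/\eps_{s-K},\,(t-s)/g(t-s)\}\ge\mu_0$, then
\[
\Exp[N_t;\,S_t\cap\{\tau_1=s\}]\ge c\,s^{-1-\gamma}(t-s)^{-\gamma}\mu^2.
\]
\item[(ii)] If $\gamma>1$ and $\mu:=\min\{1/\eps_{\lfloor t/2\rfloor},\,t\}\ge\mu_0$, then $\Exp[N_t;S_t]\ge c\,t^{-1-\gamma}\mu^2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{main}]
(a) The interval $[0,\phi_0^t(\delta))$ lies in $S_t$. Therefore (H) alone gives
\begin{equation}\label{Plow}
P_t\ge ct^{-\gamma}.
\end{equation}
By \eqref{cyl}, $P_t\le C\sum_{w\in\A,|w|\le t}\pi(w)f(t-|w|)$. The words with $|w|\le t/2$ contribute $O(t^{-\gamma})$. So do the others, by \eqref{u1}, because $g(t)/(t\eps_t)$ decays like a power of $t$ under (P). Using \eqref{cyl} again,
\[
\av{\Lambda_t}\le C+Ct^\gamma\sum_{w\in\A,\,|w|\le t}\pi(w)\lambda(w)f(t-|w|).
\]
Note that $R_t\ge1$. By \eqref{u3}, the words in $\A_t$ contribute at most $CR_t$. The other non-empty words are partitioned by the sets $\A_{t_j}$, where $t_j=\lfloor2^{-j}t\rfloor\ge1$ and $j\ge1$. By \eqref{u2} and monotonicity of $\eps_k$, they contribute at most
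\[
C+C\sum_jt_j^{-\gamma}\eps_{t_j}^{-2}\le C+C\sum_j\sum_{t_j\le k<2t_j}k^{-1-\gamma}\eps_k^{-2}\le CR_t .
\]

(b) We may take $t$ large, and we know that $P_t\le Ct^{-\gamma}$. Apply Proposition~\ref{lower}(i) with $s=k+K$ for $1\le k\le t/2$. By (P), $\mu=1/\eps_k$. The indices with $1/\eps_k<\mu_0$ contribute $O(1)$ to \eqref{R}, so
\[
1+\av{N_t}\ge c\sum_{k\le t/2}k^{-1-\gamma}\eps_k^{-2}.
\]
It remains to bound the last term of $R_{\lfloor t/2\rfloor}$. We may assume $1/\eps_{\lfloor t/2\rfloor}\ge\mu_0$. For $\gamma>1$ the bound is Proposition~\ref{lower}(ii). For $\gamma\le1$, choose $\theta/\gamma<\theta'<1$ and sum (i) over $t^{\theta'}\le t-s\le t/3$. In this range $\mu\ge1/\eps_{\lfloor t/2\rfloor}$ by (P), and $\sum_s(t-s)^{-\gamma}\ge cg(t)$. Thus $\av{N_t}\ge cg(t)t^{-1}\eps_{\lfloor t/2\rfloor}^{-2}$.

(c) If $R_t$ is bounded, its last term shows that (P) holds with $\theta=\gamma_*/2$. Then (a) applies, and $\Lambda_n\le\Lambda_t$ for $n\le t$. By (b), the converse follows from the implication
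\begin{equation}\label{boot}
\sup_t\av{N_t}<\infty\quad\Longrightarrow\quad\text{(P)}.
\end{equation}
To prove it, fix an integer $m>2\sup_t\av{N_t}$. Markov's inequality gives
\[
P_t/2\le\Prb(N_t<m)=\Prb(T_m>t)\le mD\,\Prb(\tau_1>t/m)\le Ct^{-\gamma}.
\]
Hence $\Exp[N_t;S_t]\le Ct^{-\gamma}$. Compare this with Proposition~\ref{lower}(ii) if $\gamma>1$, and with (i) summed over $t/4\le t-s\le t/3$ if $\gamma\le1$. In both cases
\[
\min\{1/\eps_{\lfloor t/2\rfloor},\ t/g(t)\}\le Ct^{\gamma_*/2}.
\]
Since $t/g(t)$ grows faster than the right-hand side, (P) follows.
\end{proof}

\section{Generalised Pesin relation}

\subsection{Entropy}

Compression algorithms cannot distinguish a bounded entropy from a logarithmic one \cite{BK}. We therefore work directly with the Shannon entropy of the first $t$ symbols of the survivors,
\[
H_t=-\sum_w\nu_t(w)\ln\nu_t(w),\qquad \nu_t(w)=\Prb(Z_t(w)\mid S_t).
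\]

\begin{theorem}\label{entropy}
Let $z>1$ and assume (H).
\begin{enumerate}
\item[(a)] Under (P), $H_t=\av{\Lambda_t}+O(1)$.
\item[(b)] Under (G), $H_t$ is bounded if and only if $R_t$ is bounded.
\item[(c)] Under (P), if each $E_n$ is a finite union of intervals, then
\begin{equation}\label{escape}
P_t\sim e^{\kappa_\gamma}\Bigl(\frac{\gamma}{at}\Bigr)^{\gamma}\exp\bigl(H_t-\av{\Lambda_t}\bigr)\qquad(t\to\infty).
\end{equation}
\end{enumerate}
\end{theorem}

Part (a) is a Pesin identity for the open map, with a bounded error. Part (c) is the counterpart of \eqref{classical}. Its prefactor depends only on the neutral branch, so the holes and the other branches enter only through entropy minus stretching. It holds even when $H_t$ and $\av{\Lambda_t}$ both diverge. For the exponent $z=3$ used in \cite{BK}, we have $\kappa_{1/2}=3-3\ln2$, and \eqref{escape} reads
\[
P_t\sim \frac{e^3}{8\sqrt{2at}}\,\exp\bigl(H_t-\av{\Lambda_t}\bigr).
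\]

\begin{proof}
(a) For $w\in\A$ with $|w|\le t$, put
\[
r_t(w)=\frac{\Prb(S_t\cap Z_t(w))}{\pi(w)\xi_t},\qquad
\chi_t(w)=\frac1{\pi(w)\xi_t}\int_{S_t\cap Z_t(w)}(\Lambda_t-\lambda(w))\,dx,
\]
and set both to zero if $|w|>t$. Let $W_t=P_t/\xi_t=\sum_{\A}\pi r_t$, so that $W_t\asymp1$ and $\nu_t=\pi r_t/W_t$. Substituting into the definition of $H_t$ gives the exact identity
\begin{equation}\label{identity}
H_t-\av{\Lambda_t}=\ln W_t-\frac1{W_t}\sum_{w\in\A}\pi(w)\bigl[r_t(w)\ln r_t(w)+\chi_t(w)\bigr].
\end{equation}
By \eqref{cyl}, $r_t(w)+|\chi_t(w)|\le Ct^\gamma f(t-|w|)$. For $|w|\le t/2$ this is bounded uniformly, and $\pi$ is summable on $\A$. On $\A_t$ we use $|r_t\ln r_t|\le1+Cr_t\ln(t+1)$ and \eqref{u1} to get
\begin{equation}\label{late}
\sum_{\A_t}\pi\,\bigl(r_t+|r_t\ln r_t|+|\chi_t|\bigr)\le\sum_{\A_t}\pi+C\,\frac{g(t)\ln(t+1)}{t\eps_t}\longrightarrow0 .
\end{equation}
So the right-hand side of \eqref{identity} is bounded.

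(b) If $R_t$ is bounded, then (P) holds, and we apply (a) and Theorem~\ref{main}. For the converse, note that $f(t-|w|)\le(1+|w|)^\gamma t^{-\gamma}$. Together with \eqref{cyl}, \eqref{Plow} and Lemma~\ref{basic}(ii), this gives
\[
\nu_t(w)\le C\pi(w)(1+|w|)^\gamma\le C\pi(w)^{1/(1+\gamma)}\le C\rho^{N(w)/(1+\gamma)}.
\]
Hence $H_t\ge c\av{N_t}-C$. A bounded entropy thus implies (P), by \eqref{boot}. Now (a) and Theorem~\ref{main}(b) show that $R_t$ is bounded.

(c) Let $\W\subset\A$ consist of the words $w$ for which all points of some interval $(p_w,p_w+\eta)$ avoid the holes at times $0\le k<|w|$. Put
\[
W=\sum_{w\in\W}\pi(w).
\]
The empty word belongs to $\W$, so $1\le W<\infty$.

The points of $[w]$ that avoid the first $|w|$ holes form a finite union of intervals. If $w\notin\W$, they therefore miss some interval $(p_w,p_w+\eta)$, and $r_t(w)=\chi_t(w)=0$ for large $t$. If $w\in\W$ and $t$ is large, then $S_t\cap Z_t(w)$ contains $\phi_w((0,\phi_0^{t-|w|}(\delta)))$. By Lemma~\ref{basic}(i), this interval fills a proportion of $Z_t(w)$ tending to one. Then \eqref{split} and Lemma~\ref{basic}(ii),(iii) give $r_t(w)\to1$ and $\chi_t(w)\to\kappa_\gamma$.

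Dominated convergence for $|w|\le t/2$, together with \eqref{late}, now gives $W_t\to W$. It also shows that \eqref{identity} converges to $\ln W-\kappa_\gamma$. Since $P_t=W_t\xi_t$, we obtain \eqref{escape}.
\end{proof}

\subsection{Analysis of the fractal repeller}

The same argument identifies the limit of the surviving initial conditions. Define $\nu(w)=\pi(w)/W$ for $w\in\W$.

\begin{theorem}\label{repeller}
Under the hypotheses of Theorem~\ref{entropy}(c), $P_t\sim W(\gamma/(at))^\gamma$, and $\Prb(\,\cdot\mid S_t)$ converges weakly to $\sum_{w\in\W}\nu(w)\delta_{p_w}$. Conditioned on $S_t$,
\[
\Lambda_t\xrightarrow{\ \rm d\ }\lambda(\mathsf w)-(1+\gamma)\ln(1-\zeta^{1/\gamma}),
\]
where $\mathsf w$ has law $\nu$, and $\zeta$ is independent and uniform on $(0,1)$. If in addition the series in \eqref{R} converges and the last term of \eqref{R} tends to zero, then
\[
H_t\to H(\nu):=-\sum_\W\nu\ln\nu<\infty,\qquad \av{\Lambda_t}\to\sum_\W\nu\lambda+\kappa_\gamma .
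\]
\end{theorem}

\begin{proof}
We have shown that $W_t\to W$ and that $\nu_t\to\nu$ pointwise, hence in total variation. For $w\in\W$, the set $Z_t(w)$ shrinks to $p_w$. On $S_t\cap Z_t(w)$, the law of $x_{|w|}/\xi_{t-|w|}$ tends to the uniform law in total variation. With \eqref{split} and Lemma~\ref{basic}(iii), this proves the first three claims.

Under the additional hypotheses, summing \eqref{u2} over dyadic $t$ as before gives $\sum_\A\pi\lambda<\infty$. By \eqref{u3}, the contribution of $\A_t$ to $\av{\lambda(w_t)}$ tends to zero. So $\av{\lambda(w_t)}\to\sum_\W\nu\lambda$ by dominated convergence. Finally, $\av{\Lambda_t-\lambda(w_t)}\to\kappa_\gamma$ by the previous proof, and $H(\nu)=\sum_\W\nu\lambda+\ln W$.
\end{proof}

For the hole of \cite{BK}, the limit measure is the one conjectured there. It sits on the preimages of the fixed point, each weighted by its inverse derivative. The constant $\kappa_\gamma$ is the height of the final `tick' in the stretching curves of that paper, and it does not depend on the hole.

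For fixed holes, the survival asymptotics and the convergence of the mean stretching correspond to results of \cite{Du}. A variable of the form $-\ln(1-\zeta^{1/\gamma})$ also occurs in the limit laws of \cite{WS} for singular initial densities.

\section{Parameter variation}

Now assume (H) and (G), and let $\eps_n\asymp n^{-\theta}$. For $\theta<\gamma_*$ we have $R_{\lfloor t/2\rfloor}\asymp R_t$, so Theorems~\ref{main} and \ref{entropy} give
\[
1+\av{\Lambda_t}\asymp1+H_t\asymp R_t.
\]
Evaluating \eqref{R} yields the first three columns of Table~\ref{tab}. The last column is the following statement, proved in Sec.~S3.

\begin{proposition}\label{fast}
Under (H) and (G), if $\eps_n\le Cn^{-\theta}$ with $\theta>\gamma_*$, then $\lim_tP_t>0$ and $\av{\Lambda_t}\asymp t/g(t)$ as $t\to\infty$.
\end{proposition}

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|}
\hline
&$0\le\theta<\gamma_*/2$&$\theta=\gamma_*/2$&$\gamma_*/2<\theta<\gamma_*$&$\theta>\gamma_*$\\ \hline
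$z>2$&bounded&$\ln t$&$t^{2\theta-\gamma}$&$t^\gamma$\\
$z=2$&bounded&$\ln t$&$t^{2\theta-1}\ln t$&$t/\ln t$\\
$1<z<2$&bounded&bounded&$t^{2\theta-1}$&$t$\\ \hline
$P_t$&$t^{-\gamma}$&$t^{-\gamma}$&$t^{-\gamma}$&positive limit\\ \hline
\end{tabular}
\caption{Order of the stretching $\av{\Lambda_t}$ and of the survival probability for holes of length $\eps_n\asymp n^{-\theta}$. The fixed holes of \cite{BK,Du,WS} correspond to $\theta=0$.}
\label{tab}
\end{table}

There are thus two thresholds. The mean stretching starts to diverge at $\theta=\gamma_*/2$. A typical survivor keeps a finite stretching for all $\theta<\gamma_*$, by Theorem~\ref{repeller}. Between the thresholds, the growth of the mean stretching and of the entropy is carried by a vanishing fraction of the survivors. Proposition~\ref{fast} shows that the exponent $\gamma_*$ in (P) cannot be increased in Theorems~\ref{main}(a) and \ref{repeller}.

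\section{Conclusion}

We have found exactly when a moving, shrinking interval hole suppresses chaos in the Pomeau-Manneville map. Roughly speaking, its length must exceed the inverse square root of the stretching of the closed map, and \eqref{R} is the precise condition. The same condition decides whether the entropy is bounded.

Our results confirm the collapse described in \cite{BK}, but change one conclusion drawn from it. It is true that the exponent of the algebraic escape is fixed by the neutral point alone. Entropy minus stretching nevertheless determines the amplitude, through \eqref{escape}.

Two cases are left open. At $\theta=\gamma_*$, Theorem~\ref{main}(c) shows that the stretching is unbounded, but we have not determined its order. And without the gateway in (G) our upper bounds still hold, but they need not be sharp.

\section*{Supplementary material}

\subsection*{S1. Closed map: proof of Lemma~\ref{basic}}

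On $(0,c_1]$, the function $x^{-1/\gamma}-(x+ax^z)^{-1/\gamma}$ is positive and continuous, and equals $a/\gamma+O(x^{1/\gamma})$. Put $y_l=\phi_0^l(y)$. Summing along the orbit gives, uniformly in $y\in(0,1]$,
\begin{equation}\label{orbit}
y_l^{-1/\gamma}\asymp y^{-1/\gamma}+l,\qquad y_l^{-1/\gamma}=y^{-1/\gamma}+al/\gamma+O(\ln(l+2)).
\end{equation}
This proves (i). On the same branch, $\ln M'(x)=z\ln(M(x)/x)+O(x^{2/\gamma})$. Summing again and using $z\gamma=1+\gamma$, we get
\begin{equation}\label{deriv}
\Lambda_l(y_l)=z\ln(y/y_l)+O(y^{1/\gamma}),\qquad (\phi_0^l)'(y)\asymp(1+ly^{1/\gamma})^{-1-\gamma}.
\end{equation}
Since $\phi_j$ takes values in $[c_1,1]$ for $j\ge1$, the bounds on $\phi_e'$ follow. For $y\ge c_1$,
\[
|(\ln(\phi_0^l)')'(y)|\le C\sum_{i=1}^ly_i^{z-2}(\phi_0^i)'(y)\le C\sum_{i\ge1}i^{-2}.
\]
So the functions $\ln\phi_e'$ are uniformly Lipschitz. The contraction $\phi_e'\le\rho$ extends this to all words by a geometric series. A word with $m\ge1$ excursions contains one of duration at least $|w|/m$. Hence $\pi(w)\le C\rho^{m-1}(|w|/m)^{-1-\gamma}\le C|w|^{-1-\gamma}$, which completes (ii).

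For (iii), take $y_l=\xi_l\zeta$ with $\zeta\in(0,1)$ fixed. By \eqref{orbit}, $y\to0$ and $(y_l/y)^{1/\gamma}\to1-\zeta^{1/\gamma}$. Then \eqref{deriv} gives the pointwise limit, and expanding the logarithm gives its integral. Substituting $x=y_l$ and then $r=ly^{1/\gamma}$,
\[
\frac1{\xi_l}\int_0^{\xi_l}\Lambda_l(x)^2\,dx\le C\int_0^\infty\frac{(1+\ln(1+r))^2\,r^{\gamma-1}}{(1+r)^{1+\gamma}}\,dr<\infty.\qquad\qed
\]

\subsection*{S2. Upper bounds: proof of Proposition~\ref{upper}}

Step 1 uses the second moment method. Steps 3 and 4 adapt the truncation argument of Fuk and Nagaev \cite{FN} and the principle of a single big jump \cite{DDS}.

\paragraph{Step 1: a block of order $1/\eps$ excursions meets the holes.}
Fix $t$ and put $\eps=\eps_t$. For $k\le t$ choose an interval $I_k\subset E_k$ of length $\eps$, and let $I_k=I_t$ for $k>t$. Call a word \emph{$s$-free} if it is $s$-admissible for the holes $(I_k)$. An $s$-admissible word with $s+|w|\le t$ is $s$-free. We claim that there are $p>0$, independent of $s$ and $t$, and an integer $b\asymp1/\eps$, independent of $s$, such that
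\begin{equation}\label{kill}
\Prb(e_1\cdots e_b\text{ is $s$-free})\le1-p .
\end{equation}

Let $I_k'$ be the middle third of $I_k$, and let $m=\lceil1/\eps\rceil$. Consider the events $B_i=\{x_{T_i}\in I'_{s+T_i}\}$ for $0\le i<m$. Conditioning on $e_1,\dots,e_i$ gives $\Prb(B_i)\asymp\eps$.

For $i<j$, condition in the same way, so that $I'_{s+T_i}$ is fixed. The cylinders $[v]$ with $N(v)=j-i$ are disjoint intervals of length at most $\rho^{j-i}$. Those that meet $I'_{s+T_i}$ therefore have total length at most $\eps+2\rho^{j-i}$. Within each of them, $B_j$ occupies a proportion at most $D\eps$. Thus
\[
\Prb(B_i\cap B_j)\le C\eps(\eps+\rho^{j-i}).
\]
The number $X$ of events that occur has $\Exp X\ge c$ and $\Exp X^2\le C$. By Cauchy-Schwarz, $\Prb(X>0)\ge p>0$.

Let $n$ be the least integer with $\rho^n<\eps/3$, and put $b=m+n$. If $B_i$ occurs, then the whole interval $M^{T_i}[e_1\cdots e_b]=[e_{i+1}\cdots e_b]$ lies in $I_{s+T_i}$. So $e_1\cdots e_b$ is not $s$-free, which proves \eqref{kill}.

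Now cut the itinerary into blocks of $b$ excursions. Given the preceding blocks, each block is free for its own starting time with probability at most $q:=1-p/D<1$.

\paragraph{Step 2: sums over a time window.}
For $i\in\{0,1\}$, let $U_i(s,k)$ be the sum of $\pi(w)(1+N(w))^i$ over the $s$-admissible words with $|w|=k-s$. By Step 1,
\begin{equation}\label{win1}
\sum_{k=s}^tU_i(s,k)\le C\sum_{m\ge0}(1+m)^iq^{\lfloor m/b\rfloor}\le C\eps_t^{-1-i}.
\end{equation}
We also need
\begin{equation}\label{win2}
\sum_{s=0}^t\sum_{k=s}^tU_i(s,k)f(t-k)\le Cg(t)\,\eps_t^{-1-i}.
\end{equation}
Put $l=t-s$. By \eqref{cyl}, the inner sum is at most $C\,\Exp[(1+N_l)^i;\,w_l\text{ is $s$-free}]$. Suppose that $w_l$ is $s$-free and $(r-1)b\le N_l<rb$. Then the first $r-1$ blocks are free, and one of the first $r$ blocks lasts longer than $l/r$. By successive conditioning, this has probability at most $rDq^{r-2}\Prb(rT_b>l)$, a bound that involves $s$ only through $l$. By \eqref{trunc},
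\[
\sum_{l=0}^t\Prb(rT_b>l)=\Exp\min(rT_b,t+1)\le Crb\,g(t).
\]
Multiplying by $(rb)^i\,rDq^{r-2}$ and summing over $r\ge1$ proves \eqref{win2}.

\paragraph{Step 3: a long admissible word contains a long excursion.}
We claim that for some $\eta\in(0,1)$, the words of $\A_t$ whose excursions are all shorter than $\eta t$ have total weight $\sum\pi(w)=O(t^{-2-\gamma})$.

Choose $\theta<\theta_1<\theta_2<\gamma_*$, and put $m=\lceil t^{\theta_1}\rceil$ and $\sigma=(\theta_2-\theta_1)/2$. The words with $N(w)\ge m$ have weight at most $Cbq^{m/b}$. By (P), this decays faster than any power of $t$. The remaining words have weight at most $Cm\,\Prb(Y>t/2)$, where $Y=\sum_{i\le m}\tau_i\mathbf 1_{\{\tau_i<\eta t\}}$.

Let $\beta=\sigma\ln t/(\eta t)$. For $\tau<\eta t$,
\[
e^{\beta\tau}\le1+\beta\tau t^\sigma\le1+\beta t^{\sigma+1-\theta_2}\tau^{\theta_2}.
\]
The conditional means of $\tau_i^{\theta_2}$ are bounded, because $\theta_2<\gamma$. Hence
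\[
\Exp e^{\beta Y}\le\exp(C\eta^{-1}t^{-\sigma}\ln t)\le C_\eta,\qquad \Prb(Y>t/2)\le C_\eta t^{-\sigma/(2\eta)}.
\]
Taking $\eta$ small proves the claim.

\paragraph{Step 4: cutting at the long excursion.}
Every other word of $\A_t$ can be written as $w'ew''$ with $|e|\ge\eta t$. Here $w'$ is $0$-admissible, and $w''$ is $s$-admissible for $s=|w'e|$. Given $w'$ and $s$, there are $d$ choices of $e$, each with $\pi(e)\le Ct^{-1-\gamma}$.

Put $\Sigma_i(t)=\sum_{k\le t}U_i(0,k)$. Let $h$ be either $h(k)=1$ or $h(k)=f(t-k)$, and let $G=\sum_{k=0}^th(k)$, which equals $t+1$ or $g(t)$. We have $1+N(w'ew'')=(1+N(w'))+(1+N(w''))$. Summing over $w'$, $s$ and $w''$ with \eqref{win1} or \eqref{win2} therefore gives
\begin{equation}\label{jump}
\sum_{t/2<k\le t}U_i(0,k)h(k)\le Ct^{-1-\gamma}G\sum_{i'=0}^{i}\Sigma_{i'}(t)\,\eps_t^{-1-(i-i')}.
\end{equation}
The words from Step 3 are absorbed in this bound, since $1+N(w)\le t+1$ and $\Sigma_0\ge1$.

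For $i=0$ and $h=1$, \eqref{jump} and (P) give
\[
\Sigma_0(2^n)-\Sigma_0(2^{n-1})\le C2^{-n(\gamma-\theta)}\Sigma_0(2^n).
\]
The coefficients are summable in $n$, so $\Sigma_0$ is bounded. That is, $\sum_\A\pi<\infty$.

Next, $1+N(w)$ counts the ways of splitting $w$ into two words. So by \eqref{win1},
\[
\Sigma_1(t)\le C\sum_{s\le t}U_0(0,s)\sum_{k=s}^tU_0(s,k)\le C/\eps_t.
\]
Inserting both bounds into \eqref{jump} yields
\begin{equation}\label{count}
\sum_{w\in\A_t}\pi(w)(1+N(w))^ih(|w|)\le Ct^{-1-\gamma}G\,\eps_t^{-1-i},\qquad i=0,1.
\end{equation}
This contains \eqref{u1}.

\paragraph{Step 5: from excursions to stretching.}
Fix $0<\alpha<\gamma/(1+\gamma)$. Lemma~\ref{basic}(ii) gives $\sum_{N(w)=m}\pi(w)^{1-\alpha}\le C_1^m$. Choose $C_2$ with $C_1e^{-\alpha C_2}\le1/2$, and put $C_3=(2+\gamma)/\alpha$. Since $\pi=\pi^{1-\alpha}e^{-\alpha\lambda}$, the words with $\lambda(w)>C_2N(w)+C_3\ln t$ have total weight at most $2t^{-2-\gamma}$.

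On $\A_t$ we have $\lambda(w)\le Ct$, so these words contribute $O(t^{-1-\gamma})$ to \eqref{u2} and \eqref{u3}. For the other words, apply \eqref{count} and $\eps_t^{-1}\ln t\le\eps_t^{-2}+\ln^2t$. \qed

\subsection*{S3. Lower bounds: proofs of Propositions~\ref{lower} and \ref{fast}}

Choose $K$ with $\xi_K\le\delta$. During the excursion $e_i$, that is, at times $T_{i-1}\le k<T_i$, the orbit can lie in $[\delta,1)$ only if $T_i-k\le K$. At such a time $x_k=\phi_u(x_{T_i})$, where $u$ is a final piece of $e_i$ and $\phi_u'\ge c$. So the orbit meets a hole during $e_i$ only if $x_{T_i}$ lies in one of at most $K$ intervals. These intervals are determined by $e_1,\dots,e_i$, and for $T_i>K$ they have length at most $C\eps_{T_i-K}$. Hence
\begin{equation}\label{hit}
\Prb(\text{the orbit meets a hole during }e_i\mid e_1,\dots,e_i)\le C\eps_{T_i-K}.
\end{equation}
For $m\ge i$, call $e_i$ \emph{$m$-exposed} if some point of $[e_1\cdots e_m]$ meets a hole during $e_i$. This requires $[e_{i+1}\cdots e_m]$ to meet one of the same intervals. As in Step 1 above,
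\begin{equation}\label{exposed}
\Prb(e_i\text{ is $m$-exposed}\mid e_1,\dots,e_i)\le C(\eps_{T_i-K}+\rho^{m-i}).
\end{equation}

\paragraph{Proof of Proposition~\ref{lower}(i).}
Fix $e_1$ with $\tau_1=s$, and put $l=t-s$. We will choose constants $n$, $L$ and $\eta$. For $n<m\le\eta\mu$, call $w=e_1\cdots e_m$ \emph{good} if
\begin{itemize}
\item none of $e_1,\dots,e_{m-n}$ is $m$-exposed;
\item the last $n$ excursions have total duration at most $L$;
\item $|w|\le s+l/2$.
\end{itemize}
By \eqref{exposed} and \eqref{trunc}, the conditional probability that $w$ is not good is at most
\[
C\bigl(\eta+\rho^n+n\,g(L)/L\bigr).
\]
Choose $n$, then $L$, then $\eta$, so that this is at most $1/2$. For each such $m$, the good words then have total weight at least $cs^{-1-\gamma}$.

We now steer a part of each good cylinder through the gateway. A moving hole can block any single route, so we use more routes than it has time to block. Consider the $2L+2$ words
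\[
\mathcal V=\{j^kj_*:\ j\in\{0,j_*\},\ 1\le k\le L+1\}.
\]
The points $p_v$, $v\in\mathcal V$, are distinct. So there are $y_*\in(0,\delta)$ and $\eps_*>0$ such that, for every string $u$ with $0\le|u|\le L$, the intervals $\phi_{uv}([0,y_*])$, $v\in\mathcal V$, are more than $\eps_*$ apart. Take $\mu_0\ge\max\{1/\eps_*,\,2L+4,\,4(n+1)/\eta\}$. Then all holes from time $s$ onwards have length at most $\eps_*$. Also $|wv|\le t$, because $l\ge\mu\ge2L+4$.

For a good word $w$, follow the $2L+2$ intervals
\[
X_v=\phi_{wv}\bigl([0,\phi_0^l(y_*))\bigr),\qquad v\in\mathcal V.
\]
\begin{itemize}
\item Before time $T_{m-n}$, none of them meets a hole.
\item From time $T_{m-n}$ to time $|w|$ there are at most $L+1$ instants. At each of them the images are more than $\eps_*$ apart, so the hole meets at most one.
\item At each time $|w|+i$ with $1\le i\le L$, the intervals with $v=j^kj_*$ and $k>i$ lie in distinct sets $\phi_{j^{k-i}j_*}([0,y_*])$. Again the hole meets at most one.
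\item At time $|w|+k$, the interval with $v=j^kj_*$ lies in $[c_{j_*},c_{j_*}+\delta)$. After that it stays in $[0,\delta)$ up to time $t$.
\end{itemize}
At most $2L+1$ of the intervals are hit, so some $X_v$ lies in $S_t$. Its length is at least $c\pi(w)f(l)$, and on it $w_t=wv$ and $N_t\ge m$. A given word $wv$ arises from at most $2L+2$ pairs $(w,v)$. Therefore
\[
\Exp[N_t;S_t\cap\{\tau_1=s\}]\ge c\,s^{-1-\gamma}f(l)\sum_{n<m\le\eta\mu}m\ge c\,s^{-1-\gamma}l^{-\gamma}\mu^2.\qquad\qed
\]

\paragraph{Proof of Proposition~\ref{lower}(ii).}
Let $l=\lfloor\eta\mu\rfloor$, with $\eta$ small and $\mu_0$ large. Condition on $e_1$ with $t-2l\le\tau_1\le t-l$. Then $\tau_1-K\ge t/2$, and the times up to $t$ are covered by the first $2l+2$ excursions. By \eqref{hit}, the orbit survives with probability at least $3/4$. Since $g$ is bounded for $\gamma>1$, \eqref{trunc} gives $N_t\ge cl$ with probability at least $3/4$. Summing over the $l+1$ values of $\tau_1$ gives $\Exp[N_t;S_t]\ge ct^{-1-\gamma}l^2$. \qed

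\paragraph{Proof of Proposition~\ref{fast}.}
The index $N_t+1$ is a bounded stopping time, and $\sum_{i\le N_t+1}\min(\tau_i,t+1)\le2t+1$. Each summand has conditional mean at least $cg(t)$. Optional stopping gives
\[
\Exp[N_t+1]\le Ct/g(t)\le Ct^{\gamma_*}.
\]
The stretching during $e_i$ is at most $C+(1+\gamma)\ln\tau_i$, which has bounded conditional mean. Optional stopping again gives $\Exp\Lambda_t\le Ct/g(t)$.

Condition on $e_1$ with $\tau_1=s>2K$. Sum \eqref{hit} over $i$, grouping the $T_i$ into the ranges $[2^ns,2^{n+1}s)$. The probability of ever escaping is then at most
\[
C\sum_{n\ge0}(2^ns)^{\gamma_*-\theta}.
\]
Fix $s$ so large that this is below $1/4$. Then $\lim_tP_t>0$, and the upper bound on $\av{\Lambda_t}$ follows. For large $t$, \eqref{trunc} gives $N_t\ge ct/g(t)$ with conditional probability at least $3/4$. This proves the lower bound. \qed

\end{document}
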